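# Generating All Pure Two-Qudit States Takes $(1+o(1))\log_{5.31\ldots}d$ Applications of the Chen–Xue–Ge Yang–Baxter Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xue and Ge stated that one application of their Yang–Baxter matrix, assisted by local unitaries, generates every pure state of two qudits. This holds only for $d\le4$. We prove that the number of applications that is necessary and sufficient is $(1+o(1))\ln d/E_*$, with an explicit constant $E_*\approx1.671$. The states are generated exactly and without ancillas. We also prove that every entangling two-qudit gate generates maximally entangled states with zero error at a rate equal to its entangling capacity.

---

Entangled states of two $d$-level systems (qudits) are the resource behind high-dimensional teleportation, dense coding and key distribution. The cost of preparing them is usually measured by the number of two-qudit gates, with operations on a single qudit taken as free. Unitary solutions of the Yang–Baxter equation have long been studied as candidates for such gates [1].

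Any gate that entangles some product state is universal when combined with local unitaries [2,3], but universality does not say how often the gate must be applied. Chen, Xue and Ge [4] constructed a Yang–Baxter matrix $\breve R(x)$ in every dimension and stated that a single application suffices for every pure two-qudit state. They proved this for $d=2$ and gave numerical evidence for $d=3,4$. As shown below, their matrix is locally equivalent to the light-shift gate later realized with trapped ions by Hrmo *et al.* [5]. Those authors noted that maximal entanglement needs several applications once $d\ge5$. How many applications does it take to generate all states?

We answer this question to leading order in $d$. The closest general result is the capacity theorem of Bennett, Harrow, Leung and Smolin [6] (see also [7]). Write $S$ for the entanglement entropy, with natural logarithms. The theorem says that a fixed gate $U$ produces entanglement at the asymptotic rate
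$$E(U)=\sup_\psi\,[S(U\psi)-S(\psi)],\tag{1}$$
where $\psi$ ranges over pure states with arbitrary local ancillas. It does not settle our question, because it leaves the supremum unevaluated and its protocols are approximate and use unlimited ancillas. We evaluate the capacity of the Yang–Baxter matrix for large $d$, and attain it for every target state without error or ancillas. The method also removes the error from the general capacity theorem.

*The Yang–Baxter matrix and its cost.* Let $P$ be the cyclic shift of a qudit. The matrix of Ref. [4] can be written as
$$\breve R(x)=x\,[\mathbf 1+(q-1)\Pi],\qquad \Pi=\frac1d\sum_{r=0}^{d-1}P^r\otimes P^r,\tag{2}$$
with $|x|=1$ and $q=x^{-2}$. Use the eigenbasis of $P$, labelled so that $|j\rangle$ has eigenvalue $e^{2\pi ij/d}$ on the first qudit and $e^{-2\pi ij/d}$ on the second. Then $\Pi=\sum_j|jj\rangle\langle jj|$, and Eq. (2) is the light-shift gate up to a phase.

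We identify a state $\sum A_{jk}|jk\rangle$ with the matrix $A$. Local unitaries act as $A\mapsto VAV'$, and the gate acts, up to a phase, as
$$T_qA=A+(q-1)\Delta A,\tag{3}$$
where $\Delta A$ is the diagonal part of $A$.

For $d\ge2$, let $N(d)$ be the least $n$ such that every pure two-qudit state has the form
$$L_n\,\breve R(x_n)\,L_{n-1}\cdots L_1\,\breve R(x_1)\,L_0\,|00\rangle$$
with product unitaries $L_j$. The statement of Ref. [4] is $N(d)=1$.

To define our constant, put $\chi(z)=z+2\ln|1-z|$. Lemma 1 shows that the system
$$\chi(r_1)=\chi(r_2),\qquad \chi(1/r_1)=\chi(1/r_2),\qquad 0<r_1<1,\quad r_2<-1\tag{4}$$
has exactly one solution. Set
$$c_1=-\chi(r_1),\qquad c_2=\chi(1/r_1),\qquad E_*=c_1+c_2 .$$
One finds $r_1\approx0.6625$ and $r_2\approx-5.139$, so $E_*\approx1.671$ (about $2.41$ ebits) and $e^{E_*}\approx5.316$. The proofs do not use these decimal values.

*Theorem 1:* (a) $N(d)=1$ if and only if $d\le4$.

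(b) For every $d$,
$$\frac{\ln d}{E_*}\le N(d)\le\lceil\log_4d\rceil+1 .$$
The lower bound remains valid when local ancillas are allowed.

(c) As $d\to\infty$,
$$N(d)=(1+o(1))\,\frac{\ln d}{E_*}.$$
This is achieved with the single fixed matrix $\breve R(i)$.

*Theorem 2:* Let $U$ be any two-qudit gate that entangles some product state, and allow local unitaries with local ancillas. The least number of uses of $U$ that turns a product state exactly into $m^{-1/2}\sum_{j=1}^{m}|jj\rangle$ is $(1+o(1))\ln m/E(U)$ as $m\to\infty$.

Part (a) is elementary, and its threshold is the one noted in Ref. [5]. The main results are the lower bound in (b), part (c), and Theorem 2.

*Proof of Theorem 1.* Part i) treats one application. Parts ii) and iii) prove the lower bound, and parts iv)–vii) construct the circuits.

**i) One application.** We use the familiar link between diagonal gates and complex Hadamard matrices (see, e.g., [8]). A gate $|jk\rangle\mapsto W_{jk}|jk\rangle$ with $|W_{jk}|=1$ sends a product of unit vectors $a\otimes b$ to $A_{jk}=a_jW_{jk}b_k$. If this state is maximally entangled, the row and column norms of $A$ force $|a_j|^2=|b_k|^2=1/d$. Hence $W/\sqrt d$ is unitary.

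Conversely, suppose that $W/\sqrt d$ is unitary and take $b_k=d^{-1/2}$. Then $A$ has the singular values $|a_j|$, which are arbitrary.

For $T_q$, two distinct rows of $W$ have inner product $d-2+2\,\mathrm{Re}\,q$. This can vanish exactly when $d\le4$, which proves (a). For $d=4$ the required value is $q=-1$, obtained at $x=i$.

**ii) A scalar inequality.** For real $a,b$ define
$$F(a,b)=a^2\ln a^2-b^2\ln b^2-2(a^2-b^2)\ln|a-b|,$$
extended by continuity. It satisfies $F(ya,yb)=y^2F(a,b)$ for real $y$.

*Lemma 1.* The system (4) has a unique solution, and
$$F(a,b)\le c_1a^2+c_2b^2,\tag{5}$$
with equality when $b=r_1a$ or $b=r_2a$.

*Proof.* Put $h_c(r)=F(1,r)-cr^2$. Direct calculation gives, for $r\ne0,1$,
$$F(1,r)=r^2\chi(1/r)-\chi(r),\qquad h_c'(r)=2r\,[\chi(1/r)-c].$$
We have $\chi'(z)=(z+1)/(z-1)$. Thus $\chi$ rises from $-\infty$ to $c_*=\ln4-1$ on $(-\infty,-1)$. It falls through $\chi(0)=0$ to $-\infty$ on $(-1,1)$, and it rises from $-\infty$ to $\infty$ on $(1,\infty)$.

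For $0<c<c_*$, the equation $\chi(1/r)=c$ therefore has three roots,
$$r_2(c)<-1<r_3(c)<0<r_1(c)<1 .$$
The function $h_c$ increases up to $r_2$, decreases up to $r_3$, increases up to $r_1$, and then decreases. Its maximum is the larger of the two values $h_c(r_i)=-\chi(r_i)$, $i=1,2$.

The difference $h_c(r_2)-h_c(r_1)$ has derivative $r_1^2-r_2^2<0$ with respect to $c$. As $c\to0$ it tends to $+\infty$, because $r_2\to-\infty$ while $h_c(r_1)$ stays bounded. Near $c_*$ it is negative, because $h_c(r_2)\to-c_*$ while $h_c(r_1)>h_c(0)=0$. It therefore vanishes for exactly one $c$.

Every solution of (4) has $\chi(1/r_2)\in(0,c_*)$, so this proves existence and uniqueness. At that value, $c=c_2$ and $\max h_c=c_1$. Homogeneity and continuity give (5). ∎

**iii) The entropy produced by one application.**

*Lemma 2.* For every $d$, every $|q|=1$ and every normalized state $A$, with or without local ancillas,
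$$S(T_qA)-S(A)\le E_* .$$

*Proof.* We use Heinävaara's tracial joint spectral measure [9], which has recently also been applied to relative entropies [10]. For any two complex square matrices $A,B$ of the same size, there is a positive measure $\mu$ on $\mathbb R^2$ such that
$$\|yA+zB\|_p^p=p(p+1)\int|ya+zb|^p\,d\mu(a,b)\tag{6}$$
for all real $y,z$ and all $p>0$. Here $\|\cdot\|_p^p$ is the sum of the $p$th powers of the singular values. Ref. [9] states this for Hermitian matrices. The general case follows by passing to $\begin{pmatrix}0&A\\A^\dagger&0\end{pmatrix}$ and $\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix}$ and halving the measure.

By (6), every positive power of $|a|+|b|$ is integrable. Dominated convergence then justifies all the differentiations below.

Take $B=T_qA$. With ancillas, which we may take of equal dimension, $\Delta$ in Eq. (3) keeps the diagonal blocks. In either case $\Delta$ is an average of unitary conjugations, so it does not increase $\|\cdot\|_p$ for $p\ge1$. For real $y$ let $C_y=A-B+y(A+B)$. Then
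$$C_0=(1-q)\Delta A,\qquad \Delta C_y=[1-q+y(1+q)]\,\Delta A .$$
Since $|q|=1$, we have $|1-q+y(1+q)|^2=|1-q|^2+y^2|1+q|^2$. Therefore
$$\|C_y\|_p\ge\|\Delta C_y\|_p\ge\|C_0\|_p .$$
So $y=0$ is a minimum, and (6) gives, for every $p>1$,
$$\int(a+b)\,\mathrm{sgn}(a-b)\,|a-b|^{p-1}\,d\mu=0 .$$
Differentiating at $p=2$ yields
$$\int(a^2-b^2)\ln|a-b|\,d\mu=0.\tag{7}$$

Equation (6) at $p=2$ gives $\int a^2d\mu=\int b^2d\mu=1/6$. Its derivative at $p=2$ gives
$$S(A)=-\tfrac53-6\int a^2\ln a^2\,d\mu,$$
and likewise for $B$. Using (7) and then (5),
$$S(B)-S(A)=6\int F(a,b)\,d\mu\le c_1+c_2 .\qquad∎$$

A maximally entangled state has entropy $\ln d$, so Lemma 2 proves the lower bound in (b).

**iv) Elementary moves.** From now on we use only $T=T_{-1}$.

A *list* $w$ is a finite unordered collection of positive weights. It stands for a state, not necessarily normalized, with these squared Schmidt coefficients. We write $|w|$ for its length, and $u_m$ for the list of $m$ weights equal to $1/m$.

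A *move* $s\to t$ of *cost* $n$ and *width* $D$ is a circuit on $D\times D$ matrices that takes a state with list $s$ to one with list $t$. It consists of local unitaries and at most $n$ gates $T$. Such a move can be run on two qudits whenever $D\le d$.

Moves are reversible, since $T^2=1$. They can also be run side by side, since $T(A\oplus A')=TA\oplus TA'$. A block that has to wait is made diagonal, and $T$ then only changes its sign. In a direct sum of moves, the cost is thus the largest of the costs, and the widths add.

In particular, $s\otimes w\to t\otimes w$ has the same cost as $s\to t$ and $|w|$ times its width. It follows that $s^{\otimes k}\to t^{\otimes k}$ has $k$ times the cost. We need three kinds of move.

*Reflection.* A circulant matrix with real eigenvalues $a_1,\dots,a_m$ has every diagonal entry equal to their mean $\bar a$. Hence $T$ changes its eigenvalues to
$$(G_ma)_j=a_j-2\bar a .$$
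Up to sign, this is Grover's inversion about the mean [11]. We identify a real vector with the list of its nonzero squared entries. Then $a\to G_ma$ is a move of cost 1 and width $m$.

*Merging and splitting.* By i), up to four weights can be merged into their sum with cost 1 and width 4. Given $\ell\ge4$ weights, one *round* merges $\lfloor\ell/4\rfloor$ disjoint quadruples, with cost 1 and width $\ell$. It leaves $\ell'$ weights, where $\ell'-3\le(\ell-3)/4$.

After at most $\lceil\log_4\ell\rceil$ rounds, no more than four weights remain. Any list of length $\ell$ can therefore be merged into its sum, or split out of it, with
$$\text{cost }\ \lceil\log_4\ell\rceil+1,\qquad\text{width }\ \max(\ell,4).\tag{8}$$
Together with (a), this proves the upper bound in (b).

*Reshaping.* For a normalized list $w$, let $X_w$ be the random variable that equals $-\ln w_j$ with probability $w_j$. Write $X\preceq Y$ if $\Pr(X\ge z)\le\Pr(Y\ge z)$ for all $z$. The next lemma adapts to our setting the earth-mover bound of Coudron and Harrow on state conversion [12].

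*Lemma 3.* If $X_s\preceq X_t+\eta$ and $X_t\preceq X_s+\eta$, there is a move $s\to t$ of cost at most $2\eta+6$ and width $4(|s|+|t|)$.

*Proof.* Cut $[0,1]$ into intervals whose lengths are the weights of $s$ in decreasing order, and do the same for $t$. The quantile function of $X_s$ at a point is minus the logarithm of the length of the interval containing that point. By hypothesis, the two quantile functions differ by at most $\eta$. Overlapping intervals thus have lengths within a factor $e^\eta$.

Each interval is therefore cut by the other partition into at most $e^\eta+2$ pieces, and there are at most $|s|+|t|$ pieces in all. Split the weights of $s$ into these pieces in parallel, and then merge the pieces into the weights of $t$. By (8), each stage costs at most $\eta+3$ and fits in the stated width. ∎

**v) A move that raises all Rényi entropies at nearly the same rate.** Merging and splitting give the rate $\ln4$ per gate. To reach $E_*$ without error, we must control the atypical Schmidt coefficients as well as the typical ones. For a normalized list put
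$$M_w(\tau)=\sum_jw_j^{1-\tau}=\mathbb E\,e^{\tau X_w},\qquad K_w(\tau)=\frac1\tau\ln M_w(\tau).$$
The function $K_w$ is nondecreasing and additive under tensor products. It extends continuously to $[-\infty,\infty]$, with
$$K_w(-\infty)=\min X_w,\qquad K_w(0)=S(w),\qquad K_w(\infty)=\max X_w .$$
The *gain* of a move $s\to t$ between normalized lists is the function $g=K_t-K_s$.

*Lemma 4.* For $0<v<E_*$ and $\epsilon>0$, there are $n\ge1$ and a move of cost $n$ such that
$$|g(\tau)-nv|<\epsilon n\qquad\text{for all }\tau\in[-\infty,\infty].\tag{9}$$

*Proof. Step 1: the order $\tau=0$.* Since $r_1^2<1<r_2^2$, there are $\alpha_1,\alpha_2>0$ such that both $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(r_1\alpha_1,r_2\alpha_2)$ are unit vectors. The vector $\alpha-\beta$ has positive entries, so it is proportional to a unit vector $f=(\sqrt{\nu_1},\sqrt{\nu_2})$. Because $\alpha$ and $\beta$ have equal norms,
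$$\beta=\alpha-2\langle f,\alpha\rangle f.\tag{10}$$

Suppose first that $\nu_i=m_i/m$ with integers $m_i$. Let $a\in\mathbb R^m$ have $m_i$ entries equal to $\alpha_i/\sqrt{m_i}$, for $i=1,2$. By (10), the corresponding entries of $b=G_ma$ are $\beta_i/\sqrt{m_i}$. Hence
$$S(b)-S(a)=\sum_i\Big[\alpha_i^2\ln\frac{\alpha_i^2}{\nu_i}-\beta_i^2\ln\frac{\beta_i^2}{\nu_i}\Big]=\sum_iF(\alpha_i,\beta_i)=E_* .$$
The second equality uses $\nu_i\propto(\alpha_i-\beta_i)^2$, and the third is the equality case of Lemma 1.

If $\nu_1$ is irrational, keep $\alpha$, move $\nu_1$ to a nearby rational, and redefine $\beta$ by (10). The first sum changes continuously. In both cases we obtain unit vectors $a$ and $b=G_ma$, and a number $\delta>0$, with $S(b)-S(a)-\delta>v$.

*Step 2: each order separately.* The map $G_m^{\otimes k}$ has cost $k$ on any real vector, because each of its $k$ factors is a direct sum of copies of $G_m$.

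Form $a'$ from $a^{\otimes k}$ by keeping the entries whose weights are within a factor $e^{k\delta}$ of $e^{-kS(a)}$, and normalizing. Then $K_{a'}\le k(S(a)+\delta)$ everywhere, and $\|a'-a^{\otimes k}\|\to0$ by the law of large numbers. The image $G_m^{\otimes k}a'$ is equally close to $b^{\otimes k}$, so its entropy is $kS(b)+o(k)$ by Fannes' inequality [13]. Since $K$ is nondecreasing, for large $k$ the move $a'\to G_m^{\otimes k}a'$ has gain greater than $kv$ on all of $[0,\infty]$.

Truncate $b^{\otimes k}$ in the same way to obtain $b'$. Then $K_{b'}\ge k(S(b)-\delta)-o(1)$ everywhere, and the preimage of $b'$ has entropy $kS(a)+o(k)$. For large $k$, the move from this preimage to $b'$ has gain greater than $kv$ on all of $[-\infty,0]$. Fix one $k$ that works for both moves.

*Step 3: tuning.* Let $\Gamma$ bound the absolute values of these two gains, and let $n$ be a multiple of $k$ with $\epsilon n>\Gamma$. Call a move of cost $n$ *good* at $\tau$ if the inequality in (9) holds there.

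Given $\tau$, take a move from Step 2 with $g(\tau)>kv$. Its tensor power of order $\lfloor nv/g(\tau)\rfloor\le n/k$ has cost at most $n$ and is good at $\tau$. Goodness is an open condition. By compactness, $[-\infty,\infty]$ can be divided into finitely many consecutive closed intervals, on each of which a single move is good.

*Step 4: gluing.* Suppose that $s_1\to t_1$ is good on $[-\infty,\tau_*]$ and $s_2\to t_2$ is good on $[\tau_*,\tau']$, with $\tau_*$ finite. By induction it suffices to construct a move that is good on $[-\infty,\tau']$. Consider
$$\bigoplus_{i=1,2}\lambda_i\,s_i\otimes u_{m_i}\ \longrightarrow\ \bigoplus_{i=1,2}\lambda_i\,t_i\otimes u_{m_i},$$
where
$$\lambda_1+\lambda_2=1,\qquad\frac{\lambda_2}{\lambda_1}=e^{-\ell\tau_*},\qquad\frac{m_2}{m_1}=e^{\ell(1-\tau_*)} .$$
Suitable integers $m_1,m_2$ exist for arbitrarily large real $\ell$. This move still has cost $n$.

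The $i$th input summand contributes $\lambda_i^{1-\tau}m_i^{\tau}M_{s_i}(\tau)$ to $M(\tau)$, and likewise for the output. The gain of the new move therefore satisfies
$$e^{\tau g}=\pi_1e^{\tau g_1}+\pi_2e^{\tau g_2},\qquad \pi_1+\pi_2=1,\qquad\frac{\pi_2}{\pi_1}=e^{\ell(\tau-\tau_*)}\frac{M_{s_2}(\tau)}{M_{s_1}(\tau)} .$$
In particular, $g$ always lies between $g_1$ and $g_2$. Both original moves are good on some interval $|\tau-\tau_*|\le\gamma$, so the new move is good there for every $\ell$.

Let $C$ bound both $|g_1-g_2|$ and $|K_{s_1}-K_{s_2}|$. For $\tau\le\tau_*-\gamma$ we have $\pi_2\le e^{C|\tau|-\ell|\tau-\tau_*|}$. The elementary inequality $|\ln(1-\pi_2+\pi_2e^y)|\le\pi_2|y|e^{|y|}$, with $y=\tau(g_2-g_1)$, then gives
$$|g-g_1|\le C\,e^{2C|\tau|-\ell|\tau-\tau_*|}.$$
The same bound holds for $|g-g_2|$ when $\tau\ge\tau_*+\gamma$.

On these two ranges the bound tends to zero uniformly as $\ell\to\infty$, and the points $\tau=0,\pm\infty$ are covered by continuity. Each original move is good with a positive margin on its compact interval. For large $\ell$ the new move is therefore good on $[-\infty,\tau']$. ∎

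**vi) Exact maximally entangled states.**

*Lemma 5.* For every $\kappa>1/E_*$ there is a constant $C$ such that, for all $m$, there is a move $(1)\to u_m$ of cost at most $\kappa\ln m+C$ and width at most $Cm$.

*Proof.* We use the following result of Aubrun and Nechita [14, Sec. 2]. Let $X,Y$ be finitely valued random variables with
$$\tau^{-1}\ln\mathbb E\,e^{\tau X}<\tau^{-1}\ln\mathbb E\,e^{\tau Y}$$
for every $\tau$, with strict inequality also for the limits at $0$ and $\pm\infty$. Then for all large $k$, the sums of $k$ independent copies satisfy $\sum X_i\preceq\sum Y_i$.

Take the move $s\to t$ of Lemma 4. By (9), this result applies to the two pairs
$$\big(X_s+n(v-\epsilon),\,X_t\big)\qquad\text{and}\qquad\big(X_t,\,X_s+n(v+\epsilon)\big).$$
Put $Q=\lceil e^{knv}\rceil$ and $w=s^{\otimes k}$. For large $k$, the lists $t^{\otimes k}$ and $w\otimes u_Q$ then satisfy the hypothesis of Lemma 3 with $\eta=\epsilon kn+1$. We obtain an exact move
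$$w\to t^{\otimes k}\to w\otimes u_Q\tag{11}$$
of cost at most $kn(1+2\epsilon)+8$. Choose $v$ close to $E_*$, then $\epsilon$ small, then $k$ large, so that this cost is at most $\kappa\ln Q$. None of these choices depends on $m$.

The list $w$ is a catalyst, since (11) returns it unchanged. Split $(1)$ into $w$ and apply (11) $j=\lfloor\log_Qm\rfloor$ times, which gives $w\otimes u_{Q^j}$. Merge all the copies of $w$ in parallel. Finally, pass from $u_{Q^j}$ to $u_m$ by Lemma 3 with $\eta=\ln Q$.

The repetitions of (11) cost at most $\kappa\ln m$, and the other stages have cost independent of $m$. Every stage has width at most a constant times $m$. ∎

**vii) Arbitrary states without ancillas.** Fix $\kappa>1/E_*$, take $C\ge8$ as in Lemma 5, and let $d$ be large. By reversibility, it suffices to reduce an arbitrary normalized list of length at most $d$ to $(1)$, within width $d$.

First we make room. A number of merging rounds depending only on $C$ reduces the length to some $m\le d/C$. We may assume $m\ge2$.

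Next we remove the very small weights. The largest weight $w_1$ is at least $1/m$. Apply $G_{m+1}$ to $(\sqrt{w_1},0,\dots,0)$ while the other weights wait. This reduces $w_1$ and creates $m$ new weights, each equal to
$$\frac{4w_1}{(m+1)^2}\ge m^{-3}.$$
Pair the $m$ new weights with the $m$ old ones and merge each pair. These two steps have cost 2 and width at most $4m$. They leave $m$ weights, all in $[m^{-3},1]$.

Now group the weights by the intervals $(e^{-j-1},e^{-j}]$. There are at most $1+3\ln m$ nonempty groups. In a group of $m_j$ weights, each weight is within a factor $e$ of the group's mean. Lemma 3 with $\eta=1$ makes the group flat, and Lemma 5, run backwards, reduces it to one weight.

We treat all groups in parallel. The cost is at most $\kappa\ln m+C+8$, and the width is at most $\sum_jCm_j\le d$. By (8), merging the remaining weights costs $O(\ln\ln d)$. Altogether,
$$N(d)\le\kappa\ln d+O(\ln\ln d)$$
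for every fixed $\kappa>1/E_*$. With the lower bound, this proves (c) and completes the proof of Theorem 1. ∎

*Proof of Theorem 2.* The lower bound follows from definition (1). For the upper bound we repeat Lemmas 3–5 with $U$ in place of $T$ and no restriction on width. Their proofs use direct sums of moves, splitting and merging, and the two moves of Step 2. They reverse no other move, so it suffices to supply these three ingredients.

*Direct sums.* By exact universality [2,3], every two-qudit unitary is a product of local unitaries and a bounded number of copies of $U$. We can therefore prepare an eigenvector $\xi$ of $U$ on a spare pair of qudits at the start, and erase it at the end, at bounded cost. A move $s\to t$ now means a circuit taking $s\otimes\xi$ to $t\otimes\xi$.

Any move can be padded with extra uses of $U$ by applying them to $\xi$. In a direct sum, both parties hold the label of the summand and can control their local unitaries on it. Moves with equally many uses of $U$ can thus share those uses. This is the exact form of the superposition principle for clean protocols [15].

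*Splitting and merging.* The swap of two qudits has bounded cost. By sending registers across and back, we can apply the gate $T$ on two four-level systems at bounded cost. The cost bounds in (8) and Lemma 3 therefore hold up to a constant factor depending only on $U$.

*The moves of Step 2.* For $0<v<E(U)$, choose $\psi$ with $S(U\psi)-S(\psi)>v$. Replace $a$, $b$ and $G_m^{\otimes k}$ by $\psi$, $U\psi$ and $U^{\otimes k}$, and truncate in the respective Schmidt bases. The argument of Step 2 is otherwise unchanged.

Lemma 4 thus holds for every $0<v<E(U)$. The move (11) now costs $kn(1+O(\epsilon))+O(1)$, with constants depending only on $U$. The cost bound of Lemma 5 follows for every $\kappa>1/E(U)$. ∎

In summary, the Yang–Baxter matrix of Ref. [4] generates all pure two-qudit states in one application only for $d\le4$, and in $(1+o(1))\ln d/E_*$ applications in general. Lemma 2 and Step 1 of Lemma 4 also identify $E_*$ as the large-$d$ limit of the entangling capacity of $\breve R(i)$. The proof of Lemma 2 uses only that the orthogonal projector $\Pi$ is an average of product unitaries. The same ceiling of about $2.41$ ebits therefore holds for a phase applied to the invariant subspace of any local symmetry. It does not hold for all Yang–Baxter matrices: the solution $|jk\rangle\mapsto x^{jk}|jk\rangle$ is the standard controlled-$Z$ gate at $x=e^{2\pi i/d}$, and passes the test of part i) in every dimension. The second-order term of $N(d)$ remains open, since our compactness argument gives no rate for the $o(1)$. We also leave open whether Theorem 2 extends to all states of Schmidt rank $m$ for an arbitrary gate.

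---

[1] L. H. Kauffman and S. J. Lomonaco, New J. Phys. **6**, 134 (2004).

[2] J.-L. Brylinski and R. Brylinski, *Universal quantum gates*, arXiv:quant-ph/0108062.

[3] A. W. Harrow, *Exact universality from any entangling gate without inverses*, arXiv:0806.0631.

[4] J.-L. Chen, K. Xue, and M.-L. Ge, arXiv:0809.2321.

[5] P. Hrmo *et al.*, *Native qudit entanglement in a trapped ion quantum processor*, Nat. Commun. **14**, 2242 (2023); arXiv:2206.04104. See also A. Romanova and W. Dür, arXiv:2506.20724.

[6] C. H. Bennett, A. W. Harrow, D. W. Leung, and J. A. Smolin, IEEE Trans. Inf. Theory **49**, 1895 (2003).

[7] M. S. Leifer, L. Henderson, and N. Linden, arXiv:quant-ph/0205055.

[8] A. Lakshminarayan, Z. Puchała, and K. Życzkowski, arXiv:1407.1169.

[9] O. Heinävaara, *Tracial joint spectral measures*, arXiv:2310.03227.

[10] L. Schmitt, *Relative entropy representations via tracial joint spectral measures*, arXiv:2609.12547.

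[11] L. K. Grover, Phys. Rev. Lett. **79**, 325 (1997).

[12] M. Coudron and A. W. Harrow, *Universality of EPR pairs in entanglement-assisted communication complexity, and the communication cost of state conversion*, Proc. 34th Computational Complexity Conference (2019).

[13] M. Fannes, Commun. Math. Phys. **31**, 291 (1973).

[14] G. Aubrun and I. Nechita, *Stochastic domination for iterated convolutions and catalytic majorization*, arXiv:0707.0211.

[15] A. W. Harrow, *Entanglement spread and clean resource inequalities*, arXiv:0909.1557.
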